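\documentclass[english]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of Carleson-type removability for $p$-parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
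Borowski, Elenius, Sch\"atzler and Stolnicki proved that closed null sets of an intrinsic parabolic Hausdorff measure are removable for H\"older continuous solutions of degenerate $p$-parabolic equations. We prove their theorem by testing the equation with one explicit cut-off function, which vanishes near the graph of the solution over the singular set. The proof needs no obstacle problem, Riesz measure or comparison principle, and no existence or regularity theory. It works for every $p>1$ and without monotonicity. We also give a short proof of their converse theorem, in which plain monotonicity replaces strong monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $0<T<\infty$ and $\Omega_T=\Omega\times(0,T)$. We study removable singularities of continuous weak solutions to
\begin{equation}\label{eq:main}
\partial_t u-\Div\cA(x,t,\nabla u)=0\,,
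\end{equation}
where $\cA$ has $p$-growth in the sense of Section~\ref{sec:structure}. The model case is $\cA(x,t,\xi)=|\xi|^{p-2}\xi$.

The size of a singular set is measured in a geometry that depends on a H\"older exponent $0<\alpha\le1$. Put
\[
\beta=p+\alpha(2-p)\,,\qquad d_\alpha\big((x,t),(y,t')\big)=\max\big\{|x-y|,\,|t-t'|^{1/\beta}\big\}\,.
\]
The balls of the metric $d_\alpha$ are the cylinders $Q_r(z)=B(x,r)\times(t-r^\beta,t+r^\beta)$, where $z=(x,t)$. They define the Hausdorff measure
\[
\cH^{n+\alpha}_{(\alpha)}(E)=\lim_{\delta\downarrow0}\ \inf\Big\{\sum_i r_i^{n+\alpha}:\ E\subset\bigcup_i Q_{r_i}(z_i),\ 0<r_i<\delta\Big\}\,.
\]

Our main purpose is to give an elementary proof of the following theorem. For $p\ge2$ and strictly monotone $\cA$, it is due to Borowski, Elenius, Sch\"atzler and Stolnicki \cite[Theorem~1]{BESS}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $0<\alpha\le1$, and suppose that $\cA$ satisfies \eqref{S1}. Let $E$ be a closed subset of $\Omega_T$ with $\cH^{n+\alpha}_{(\alpha)}(E)=0$. If $u\in C(\Omega_T)$ is a weak solution to \eqref{eq:main} in $\Omega_T\setminus E$ and
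\begin{equation}\label{eq:holder}
|u(z)-u(z_0)|\le M\,d_\alpha(z,z_0)^\alpha\qquad\text{for all } z_0\in E,\ z\in\Omega_T\,,
\end{equation}
then $u$ is a weak solution to \eqref{eq:main} in $\Omega_T$.
\end{theorem}

The condition on $E$ cannot be weakened when $\alpha$ lies below a H\"older exponent $\kappa$ of the equation. This is \cite[Theorem~2]{BESS}, where $\cA$ is assumed to be strongly monotone. We give a shorter proof of this statement too, so that the whole characterization is covered.

\begin{theorem}\label{thm:converse}
Let $p\ge2$, and suppose that $\cA$ satisfies \eqref{S1} and \eqref{S2}. Let $0<\alpha<\kappa\le1$, where $\kappa$ has property \eqref{eq:kappa}. If $E$ is a closed subset of $\Omega_T$ with $\cH^{n+\alpha}_{(\alpha)}(E)>0$, then there is a weak solution to \eqref{eq:main} in $\Omega_T\setminus E$ which is locally $\alpha$-H\"older continuous in $\Omega_T$ with respect to $d_\alpha$ and is not a weak solution in $\Omega_T$.
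\end{theorem}

Results of this kind begin with Carleson's theorem on harmonic functions \cite{Carleson}. Harvey and Polking \cite{HP} treated general linear operators with cut-off functions built from a finite cover of the singular set. Kilpel\"ainen and Zhong \cite{KZ} obtained the sharp result for elliptic equations of $p$-Laplace type; for extensions, see \cite{Mak,Ono,CDF}. Kuusi, Mingione and Nystr\"om \cite{KMN} proved the sufficiency part for degenerate parabolic equations with a smooth autonomous vector field, and \cite{BESS} reached measurable coefficients.

The proofs of sufficiency in \cite{KZ,KMN,BESS} share one scheme. One solves the obstacle problem with obstacle $u$, shows that the Riesz measure of the solution is carried by $E$, and estimates this measure on small balls to see that it vanishes. One then repeats this from below and identifies $u$ by comparison. In \cite{KZ,KMN} the estimate comes from an oscillation bound for the obstacle problem. In \cite{BESS} it comes from comparing the Riesz measures of a supersolution and of its truncations. The detour avoids a real difficulty: nothing is known at first about the integrability of $\nabla u$ near $E$, so the error $|\nabla u|^{p-1}|\nabla\zeta|$ caused by an ordinary cut-off $\zeta$ is not under control.

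In Section~\ref{sec:sufficiency} we work with $u$ itself and let the cut-off depend on the value of $u$. Given a cover of $E$ by cylinders of radii $r_i$, with ordinary cut-offs $\zeta_i$ and levels $k_i$ slightly below the values of $u$ on them, we use
\begin{equation}\label{eq:Phi}
\Phi(z,s)=\Big(1-\sum_i r_i^{-2\alpha}\,\zeta_i(z)^p\,(s-k_i)_+^2\Big)_+^2\,,
\end{equation}
evaluated at $s=u(z)$. Differentiating in $s$ produces, for each $i$, a multiple of $\zeta_i^p|\nabla u|^p$ with a favourable sign. This term absorbs the corresponding error pointwise. What remains does not involve $\nabla u$ and has integral at most $C\sum_i r_i^{n+\alpha}$, however the cylinders overlap. The resulting inequality gives first $\nabla u\in L^p_\loc$ and then the equation. No result from the theory of \eqref{eq:main} is used.

Several ingredients have precedents. Test functions that are nonlinear in $u$ were used for removability by Serrin \cite{Serrin}, and Lemma~\ref{lem:chain} is a form of the chain rule familiar from renormalized solutions \cite{BM}. Placing a level at distance about $r^\alpha$ from the values of $u$ is suggested by the truncation in \cite[Lemma~3.3]{BESS}. To our knowledge, the use of \eqref{eq:Phi} in place of the obstacle problem is new. We note that monotonicity assumptions can also be removed by redefining the vector field, as in \cite[Lemma~2.6]{Baroni}.

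In Section~\ref{sec:necessity} we follow \cite{KZ,BESS} in solving the equation with a Frostman measure on the right-hand side. In \cite{BESS}, H\"older continuity is proved for all superparabolic solutions of such problems, using a comparison estimate of Kuusi and Mingione, two approximations and an intrinsic Campanato iteration. Theorem~\ref{thm:converse} asks for only one solution, and we do not reprove that regularity result. We multiply the measure by a small constant, which keeps the geometry fixed. The standard $L^1$ contraction estimate then lets an oscillation bound improve itself, in the spirit of the absorption argument in \cite{Simon}.

\section{Assumptions and preliminary results}

\subsection{Notation}
Points of $\R^{n+1}$ are written $z=(x,t)$, and $\nabla$ is the spatial gradient. For a function $\psi(z,s)$, the symbol $\nabla[\psi(z,u)]$ means the gradient of $z\mapsto\psi(z,u(z))$, while $\partial_t\psi$ is taken with $s$ fixed. We write $p'=p/(p-1)$ and $\osc_U v=\sup_Uv-\inf_Uv$. Closed subsets of $\Omega_T$ are understood to be relatively closed. Constants $C$ may change from line to line. We shall use that
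\begin{equation}\label{eq:beta}
|Q_r(z)|=2|B(0,1)|\,r^{n+\beta}\qquad\text{and}\qquad\beta-\alpha=p-\alpha(p-1)\ge1\,.
\end{equation}

\subsection{Structural assumptions}\label{sec:structure}
Throughout, $\cA\colon\Omega_T\times\R^n\to\R^n$ is a Carath\'eodory map such that
\begin{equation}\tag{S1}\label{S1}
\cA(z,\xi)\cdot\xi\ge\nu|\xi|^p\,,\qquad|\cA(z,\xi)|\le L|\xi|^{p-1}
\end{equation}
for a.e.\ $z$ and all $\xi$, where $0<\nu\le L$. By Young's inequality, there is $C=C(p,\nu,L)$ such that
\begin{equation}\label{eq:young}
\cA(z,\xi)\cdot\big(b^p\xi+p\,b^{p-1}\xi'\big)\ge\tfrac\nu2\,b^p|\xi|^p-C|\xi'|^p\qquad\text{for all } b\ge0,\ \xi,\xi'\in\R^n\,.
\end{equation}
In Theorem~\ref{thm:converse} we also assume that, for a.e.\ $z$,
\begin{equation}\tag{S2}\label{S2}
\big(\cA(z,\xi)-\cA(z,\xi')\big)\cdot(\xi-\xi')\ge0\qquad\text{for all }\xi,\xi'\in\R^n\,.
\end{equation}

\subsection{Weak solutions}
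The following definition agrees with the one in \cite{BESS}, by a partition of unity.

\begin{definition}
Let $U\subset\Omega_T$ be open. A function $u\in L^p_\loc(U)$ with weak spatial gradient $\nabla u\in L^p_\loc(U)$ is a \emph{weak solution} to \eqref{eq:main} in $U$ if
\[
\int_U-u\,\partial_t\varphi+\cA(z,\nabla u)\cdot\nabla\varphi\dz=0\qquad\text{for all }\varphi\in C_c^\infty(U)\,.
\]
\end{definition}

The sets in Theorem~\ref{thm:main} are too small to carry a part of the distributional gradient.

\begin{lemma}\label{lem:lines}
Let $E\subset\Omega_T$ be closed with $\cH^{n+\alpha}_{(\alpha)}(E)=0$. Then $|E|=0$. If $u\in C(\Omega_T)$ has a weak spatial gradient in $\Omega_T\setminus E$ which belongs to $L^1_\loc(\Omega_T)$, then this is also its weak spatial gradient in $\Omega_T$.
\end{lemma}

\begin{proof}
For $r\le1$, the projection of $Q_r(z)$ along the $x_j$-axis has $n$-dimensional measure at most $Cr^{n-1+\beta}\le Cr^{n+\alpha}$, by \eqref{eq:beta}. Hence almost every line parallel to this axis misses $E$, and $|E|=0$. On almost every such line, $u$ is locally absolutely continuous in $\Omega_T$ with derivative $\partial_ju$. Integrate by parts on these lines and use Fubini's theorem.
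\end{proof}

\subsection{Classical results used for the converse}\label{sec:classical}
This subsection is needed only for Theorem~\ref{thm:converse}. Let $p\ge2$ and assume \eqref{S1} and \eqref{S2}. For $Q=D\times(t_1,t_2)\subset\Omega_T$ with $D$ open, let $V$ be the completion of $C_c^\infty(D)$ in the norm $\|\cdot\|_{L^2}+\|\nabla\cdot\|_{L^p}$. Denote by $W_0(Q)$ the space of $w\in L^p(t_1,t_2;V)\cap C([t_1,t_2];L^2(D))$ with $\partial_tw\in L^{p'}(t_1,t_2;V')$ and $w(\cdot,t_1)=0$.

\begin{enumerate}[(F1)]
\item \emph{Existence} (\cite[Chapter~2]{Lions}, \cite[Section~III.4]{Showalter}). For bounded $f$ with compact support in $\Omega_T$, there is a unique $u\in W_0(\Omega_T)$ with $\partial_tu-\Div\cA(z,\nabla u)=f$. For this $u$ and any cylinder $Q=Q_r(z_0)\Subset\Omega_T$, there is a weak solution $v$ to \eqref{eq:main} in $Q$ with $u-v\in W_0(Q)$.
\item \emph{Continuity} (\cite[Chapter~III]{DiB}, and \cite[Chapter~V]{LSU} for $p=2$). A bounded weak solution of $\partial_tu-\Div\cA(z,\nabla u)=f$ with bounded $f$ has a continuous representative. We always use this representative.
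\item \emph{Frostman's lemma} (\cite[Theorem~8.17]{Mattila}). If a compact metric space has positive $q$-dimensional Hausdorff measure, then it carries a finite Radon measure $\mu\ne0$ with $\mu(A)\le(\diam A)^q$ for all Borel sets $A$ of sufficiently small diameter.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:sufficiency}

The proof has two ingredients. Lemma~\ref{lem:chain} allows us to test with functions of $z$ and $u$, and Lemma~\ref{lem:cutoff} provides the function to be used. In this section $u$ and $E$ are as in Theorem~\ref{thm:main}, and we write
\[
a=\cA(\cdot,\nabla u)\in L^{p'}_\loc(\Omega_T\setminus E)\,.
\]

\begin{lemma}\label{lem:chain}
Let $\psi\in C^1(\Omega_T\times\R)$. Suppose that $\psi(z,\cdot)=0$ for $z$ outside a compact set $S\subset\Omega_T$, and that $\psi$ vanishes in a neighbourhood of $\{(z,u(z)):z\in E\cap S\}$. Then
\begin{equation}\label{eq:chain}
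\int_{\Omega_T}\int_0^{u(z)}\partial_t\psi(z,s)\ds\dz=\int_{\Omega_T\setminus E}a\cdot\nabla[\psi(z,u)]\dz\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_\delta$ and $a_\delta$ be the standard mollifications of $u$ and $a$ in $\R^{n+1}$. Since $u$ is continuous, $u_\delta\to u$ uniformly on $S$. As $E\cap S$ is compact, the functions $\psi(z,u)$ and $\psi(z,u_\delta)$, for small $\delta$, are therefore supported in one compact set $S'\subset\Omega_T\setminus E$. For small $\delta$ we have $\partial_tu_\delta=\Div a_\delta$ near $S'$. The function $z\mapsto\int_0^{u_\delta(z)}\psi(z,s)\ds$ belongs to $C^1_c(\Omega_T)$, so its time derivative has integral zero. This gives
\[
\int_{\Omega_T}\int_0^{u_\delta(z)}\partial_t\psi(z,s)\ds\dz=-\int_{S'}\psi(z,u_\delta)\,\partial_tu_\delta\dz=\int_{S'}a_\delta\cdot\nabla[\psi(z,u_\delta)]\dz\,.
\]
Now let $\delta\to0$, using that $a_\delta\to a$ in $L^{p'}(S')$ and $\nabla u_\delta\to\nabla u$ in $L^p(S')$.
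\end{proof}

The point of the next lemma is that \eqref{eq:ii} is a one-sided bound. We do not estimate the absolute value of its left-hand side.

\begin{lemma}\label{lem:cutoff}
Let $K\subset E$ be compact and $\eps>0$. There are a function $\Phi\in C^1(\Omega_T\times\R)$ with $0\le\Phi\le1$, vanishing in a neighbourhood of $\{(z,u(z)):z\in K\}$, and a function $h\ge0$ with $\int_{\Omega_T}h\dz\le\eps$, such that for a.e.\ $z\in\Omega_T\setminus E$,
\begin{align}
1-\Phi(z,s)&\le h(z)\qquad\text{for all }s\in\R\,,\label{eq:i}\\
a\cdot\nabla[\Phi(z,u)]&\le h(z)\,,\label{eq:ii}\\
\int_{-\infty}^{u(z)}|\partial_t\Phi(z,s)|\ds&\le h(z)\,.\label{eq:iii}
\end{align}
\end{lemma}

\begin{proof}
Constants in this proof depend only on $n,p,\nu,L,M$. Since $K$ is a compact null set, we can cover it by finitely many cylinders $Q_{r_i}(z_i)$ with $\sum_ir_i^{n+\alpha}$ as small as we please. After recentring and doubling the radii, we may assume that $z_i\in K$. We may also assume that $r_i\le1$ and $Q_i:=Q_{2r_i}(z_i)\Subset\Omega_T$. Choose $\zeta_i\in C_c^\infty(Q_i)$ with
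\[
0\le\zeta_i\le1\,,\qquad\zeta_i=1\text{ in }Q_{r_i}(z_i)\,,\qquad|\nabla\zeta_i|\le Cr_i^{-1}\,,\qquad|\partial_t\zeta_i|\le Cr_i^{-\beta}\,,
\]
and set $k_i=u(z_i)-(2M+2)r_i^\alpha$. By \eqref{eq:holder},
\begin{equation}\label{eq:level}
2r_i^\alpha\le u-k_i\le(4M+2)r_i^\alpha\qquad\text{in }Q_i\,.
\end{equation}
As in \eqref{eq:Phi}, define the $C^1$ functions
\[
w_i(z,s)=r_i^{-2\alpha}\zeta_i(z)^p(s-k_i)_+^2\,,\qquad\Phi=\Big(1-\sum_iw_i\Big)_+^2\,.
\]
Every $z\in K$ lies in some $Q_{r_i}(z_i)$, and then $w_i(z,u(z))\ge4$ by \eqref{eq:level}. Hence $\Phi$ vanishes near $(z,u(z))$.

By \eqref{eq:young} with $b=\zeta_i$ and $\xi'=\frac12(u-k_i)\nabla\zeta_i$, followed by \eqref{eq:level} and \eqref{eq:beta}, we have a.e.\ in $Q_i\setminus E$
\begin{align*}
a\cdot\nabla[w_i(z,u)]&=2r_i^{-2\alpha}(u-k_i)\;a\cdot\Big(\zeta_i^p\nabla u+p\,\zeta_i^{p-1}\,\tfrac12(u-k_i)\nabla\zeta_i\Big)\\
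&\ge-Cr_i^{-2\alpha}(u-k_i)^{p+1}|\nabla\zeta_i|^p\ge-Cr_i^{\alpha(p-1)-p}=-Cr_i^{\alpha-\beta}\,.
\end{align*}
Similarly, for $z\in Q_i$,
\[
\int_{-\infty}^{u(z)}|\partial_tw_i(z,s)|\ds\le Cr_i^{-2\alpha-\beta}(u(z)-k_i)^3\le Cr_i^{\alpha-\beta}\,.
\]
For $z\notin Q_i$, both left-hand sides vanish. Each derivative of $\Phi$ equals the corresponding derivative of $\sum_iw_i$ multiplied by $-2(1-\sum_iw_i)_+\in[-2,0]$. Thus \eqref{eq:ii} and \eqref{eq:iii} hold with
\[
h=C\sum_ir_i^{\alpha-\beta}\chi_{Q_i}
\]
for a suitable $C\ge1$. So does \eqref{eq:i}, because $h\ge1$ on $\bigcup_iQ_i$ and $\Phi(z,\cdot)=1$ elsewhere. Finally, $\int h\dz\le C\sum_ir_i^{n+\alpha}$ by \eqref{eq:beta}, and this is at most $\eps$ for a suitable cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an open set $U\Subset\Omega_T$. After adding a constant, we may assume that $u\ge0$ in $U$. Recall that $|E|=0$. Let $\Phi_j$ and $h_j$ be given by Lemma~\ref{lem:cutoff} for $K=E\cap\overline U$ and $\eps=2^{-j}$. Then $h_j\to0$ a.e., so by \eqref{eq:i} we have $\Phi_j(z,\cdot)\to1$ uniformly on $\R$ for a.e.\ $z$.

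Let $\varphi\in C^1_c(U)$ be non-negative and let $m\in\{0,1\}$. We apply Lemma~\ref{lem:chain} to $\psi=\varphi(z)e^{-ms}\Phi_j(z,s)$. The terms in which a derivative falls on $\Phi_j$ are bounded by \eqref{eq:ii} and \eqref{eq:iii}, and we obtain
\begin{equation}\label{eq:key}
\begin{split}
&\int_U\partial_t\varphi\int_0^{u}e^{-ms}\Phi_j\ds\dz-\int_U\Phi_j(z,u)\;a\cdot\nabla(\varphi e^{-mu})\dz\\
&\qquad=\int_U\varphi e^{-mu}\,a\cdot\nabla[\Phi_j(z,u)]\dz-\int_U\varphi\int_0^ue^{-ms}\,\partial_t\Phi_j\ds\dz\le2^{1-j}\|\varphi\|_\infty\,.
\end{split}
\end{equation}
All integrals are finite, since $\Phi_j(z,u)$ vanishes near $K$.

First take $m=1$ and $\varphi=\eta^p$, where $\eta\in C_c^\infty(U)$ and $0\le\eta\le1$. By \eqref{eq:young},
\[
-a\cdot\nabla(\eta^pe^{-u})=e^{-u}\,a\cdot\big(\eta^p\nabla u-p\,\eta^{p-1}\nabla\eta\big)\ge\tfrac\nu2e^{-u}\eta^p|\nabla u|^p-C|\nabla\eta|^p\,.
\]
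Hence \eqref{eq:key} yields
\[
\frac\nu2\int_U\Phi_j(z,u)\,e^{-u}\eta^p|\nabla u|^p\dz\le\int_U\big(C|\nabla\eta|^p+|\partial_t\eta^p|\big)\dz+2^{1-j}\,.
\]
Since $u$ is bounded in $U$, Fatou's lemma gives $\nabla u\in L^p_\loc(U)$. As $U$ is arbitrary, Lemma~\ref{lem:lines} shows that $\nabla u$ is the weak gradient of $u$ across $E$. Moreover, $a\in L^{p'}_\loc(\Omega_T)$ by \eqref{S1}.

Now take $m=0$ and let $j\to\infty$ in \eqref{eq:key}. By dominated convergence,
\[
\int_Uu\,\partial_t\varphi-a\cdot\nabla\varphi\dz\le0\,.
\]
The function $-u$ satisfies the hypotheses of the theorem for the vector field $-\cA(z,-\xi)$, and this gives the opposite inequality. Every test function is a difference of two non-negative ones, so $u$ is a weak solution in $U$, and hence in $\Omega_T$.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:necessity}

From now on $p\ge2$, and $\cA$ satisfies \eqref{S1} and \eqref{S2}. We first state the hypothesis on $\kappa$, which is that of \cite[Section~4]{BESS}. Write $Q_{r,\theta}(z)=B(x,r)\times(t-\theta^{2-p}r^p,t+\theta^{2-p}r^p)$. These cylinders do not grow when $\theta$ increases, and $Q_r(z)=Q_{r,r^\alpha}(z)$. We assume that there is a constant $\widetilde C$ such that, for all $R,\omega>0$, all $\lambda\ge\widetilde C\omega R^{-\kappa}$ and every weak solution $v$ in $Q_{R,\lambda R^\kappa}(z)\subset\Omega_T$,
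\begin{equation}\label{eq:kappa}
\osc_{Q_{R,\lambda R^\kappa}(z)}v\le\omega\quad\Longrightarrow\quad\osc_{Q_{r,\lambda r^\kappa}(z)}v\le\lambda r^\kappa\quad\text{for all }0<r<R\,.
\end{equation}
We may take $\widetilde C\ge1$. The hypothesis enters only through the following consequence.

\begin{lemma}\label{lem:decay}
Let $v$ be a weak solution in $Q_R(z)\subset\Omega_T$ with $\osc_{Q_R(z)}v\le\Lambda R^\alpha$, where $\Lambda\ge1$. If $0<r<R$ and $\gamma:=\widetilde C\Lambda(r/R)^{\kappa-\alpha}\le1$, then $\osc_{Q_r(z)}v\le\gamma r^\alpha$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:kappa} with $\omega=\Lambda R^\alpha$ and $\lambda=\widetilde C\Lambda R^{\alpha-\kappa}$. Since $\lambda R^\kappa\ge R^\alpha$ and $\lambda r^\kappa=\gamma r^\alpha\le r^\alpha$, we have $Q_{R,\lambda R^\kappa}(z)\subset Q_R(z)$ and $Q_r(z)\subset Q_{r,\lambda r^\kappa}(z)$.
\end{proof}

Next we record the standard comparison estimates.

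\begin{lemma}\label{lem:comparison}
Let $Q=D\times(t_1,t_2)\subset\Omega_T$ and $0\le f\in L^1(Q)\cap L^\infty(Q)$. Suppose that $\nabla u,\nabla v\in L^p(Q)$, that $w=u-v\in W_0(Q)$, and that $\partial_tw-\Div\big(\cA(z,\nabla u)-\cA(z,\nabla v)\big)=f$. Then:
\begin{enumerate}[\rm(a)]
\item $0\le w\le(t_2-t_1)\|f\|_\infty$;
\item $\int_Dw(x,t)\dx\le\int_Qf\dz$ for all $t$;
\item if $k\ge0$ and $w\le k$ on $\{f>0\}$, then $w\le k$ in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be non-decreasing and Lipschitz with $g(0)=0$. Test with $g(w)$, after the usual Steklov averaging. The elliptic term is non-negative by \eqref{S2}, so
\[
\int_D\int_0^{w(x,t)}g(s)\ds\dx\le\int_{D\times(t_1,t)}f\,g(w)\dz\,.
\]
The choice $g(s)=\min(s,0)$ gives $w\ge0$. The choice $g(s)=\min(s_+/\delta,1)$ gives (b) as $\delta\downarrow0$, and $g(s)=(s-k)_+$ gives (c). Finally, test with $(w-k(t))_+$, where $k(t)=\delta+(t-t_1)\|f\|_\infty$ and $\delta>0$. The same computation applies with $f$ replaced by $f-k'\le0$, and shows that $w\le k(t)$. Letting $\delta\downarrow0$ completes (a).
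\end{proof}

Let $E$ be as in Theorem~\ref{thm:converse}. By countable subadditivity, there is a cylinder $Q_{5R}(z_0)\Subset\Omega_T$ such that the compact set $K=E\cap\overline{Q_{R/2}(z_0)}$ has positive $\cH^{n+\alpha}_{(\alpha)}$-measure. Write $G_i=Q_{iR}(z_0)$ for $i=1,\dots,5$. Applying (F3) to $(K,d_\alpha)$ and multiplying by a small constant, we find a measure $\mu\ne0$ on $K$ with $\mu(Q_r(z))\le r^{n+\alpha}$ for all $z$ and $r$. In particular, $\mu(K)\le R^{n+\alpha}$. For $0<\rho<R$, set
\[
f_\rho(z)=\frac{\mu(Q_\rho(z))}{|Q_\rho(z)|}\,.
\]
This function is an average of translates of $\mu$. It vanishes outside $G_2$, has integral $\mu(K)$, converges weakly to $\mu$ as $\rho\to0$, and satisfies
\begin{equation}\label{eq:f}
0\le f_\rho\le C\rho^{\alpha-\beta}\,,\qquad\int_{Q_r(z)}f_\rho\le r^{n+\alpha}\quad\text{for all }z\text{ and }r\,.
\end{equation}
For $\eps\ge0$, let $u_{\eps,\rho}\in W_0(\Omega_T)$ be the solution with right-hand side $\eps f_\rho$ given by (F1). It is non-negative and bounded by Lemma~\ref{lem:comparison}(a) with $v=0$, and hence continuous by (F2).

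\begin{proposition}\label{prop:uniform}
There is $\eps_0>0$ such that, for all sufficiently small $\rho$, the function $u=u_{\eps_0,\rho}$ satisfies $0\le u\le R^\alpha$ in $\Omega_T$ and
\begin{equation}\label{eq:uniform}
|u(z)-u(y)|\le\max\{d_\alpha(z,y),\rho\}^\alpha\qquad\text{for all }z,y\in G_4\,.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau\in(0,\frac14)$ with $\widetilde C(2\tau)^{\kappa-\alpha}\le\frac18$, put $\sigma=4^{-1/\alpha}$, and let $\rho\le\sigma\tau R$. Constants below depend only on $n,p,\alpha,\tau$. Define
\[
N(\eps)=\sup\Big\{r^{-\alpha}\osc_{Q_r(z)}u_{\eps,\rho}:\ z\in G_4,\ \rho\le r\le R\Big\}\,.
\]
We claim that, for some $\eps_0>0$ independent of $\rho$ and all $\eps\le\eps_0$,
\begin{equation}\label{eq:claim}
N(\eps)\le1\quad\Longrightarrow\quad N(\eps)\le\tfrac34\quad\text{and}\quad u_{\eps,\rho}\le\tfrac12(\tau R)^\alpha\ \text{ in }\Omega_T\,.
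\end{equation}
This implies the proposition. Indeed, Lemma~\ref{lem:comparison}(a) gives $N(0)=0$ and $|u_{\eps,\rho}-u_{\eps',\rho}|\le T\|f_\rho\|_\infty|\eps-\eps'|$, so $N$ is continuous. On $[0,\eps_0]$ it omits the values in $(\frac34,1]$, and therefore $N(\eps_0)\le\frac34$. This gives \eqref{eq:uniform} when $d_\alpha(z,y)<R$. The bound on $u$ in \eqref{eq:claim} covers the remaining pairs.

To prove \eqref{eq:claim}, write $u=u_{\eps,\rho}$ and assume that $N(\eps)\le1$. Then
\begin{equation}\label{eq:mean}
u(y)\le\ell^\alpha+\frac1{|Q_\ell(y)|}\int_{Q_\ell(y)}u\dz\qquad\text{for }y\in G_4,\ \rho\le\ell\le R\,.
\end{equation}
Take $\ell=\sigma\tau R$. By Lemma~\ref{lem:comparison}(b) with $v=0$, the mean value in \eqref{eq:mean} is at most $C\eps R^{n+\alpha}\ell^{-n}$. So $u\le(\frac14+C\eps)(\tau R)^\alpha$ in $G_2$, and hence in $\Omega_T$ by Lemma~\ref{lem:comparison}(c). For small $\eps_0$, this proves the bound on $u$ in \eqref{eq:claim}. It also gives $\osc_{Q_r(z)}u\le\frac12r^\alpha$ for the radii $r\ge\tau R$.

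Now let $z\in G_4$, $\rho\le r<\tau R$ and $Q=Q_{r/\tau}(z)$. Let $v$ be the weak solution in $Q$ with $u-v\in W_0(Q)$. We have $v\le u$ by Lemma~\ref{lem:comparison}(a), and $v\ge\inf_Qu$ by testing the equation for $v$ with $(\inf_Qu-v)_+$. Thus $\osc_Qv\le\osc_Qu\le(r/\tau)^\alpha$, and Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:oscv}
\osc_{Q_{2r}(z)}v\le\tfrac18(2r)^\alpha\le\tfrac14r^\alpha\,.
\end{equation}
If $Q$ does not meet $G_2$, then $u=v$ in $Q$ and we are done. Otherwise $z\in G_3$, so $Q_r(z)\subset G_4$. Let $y\in Q_r(z)$. If $\sigma r\ge\rho$, we use \eqref{eq:mean} with $\ell=\sigma r$ and write $u=v+(u-v)$ in the integral. Since $Q_{\sigma r}(y)\subset Q_{2r}(z)$, Lemma~\ref{lem:comparison}(b) and \eqref{eq:f} yield
\[
u(y)\le\tfrac14r^\alpha+\sup_{Q_{2r}(z)}v+C\eps\,(r/\tau)^{n+\alpha}(\sigma r)^{-n}\,.
\]
If $\sigma r<\rho$, then Lemma~\ref{lem:comparison}(a) and \eqref{eq:f} yield
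\[
u(y)\le v(y)+C\eps\,(r/\tau)^\beta(\sigma r)^{\alpha-\beta}\,.
\]
In both cases $u(y)\le\sup_{Q_{2r}(z)}v+(\frac14+C\eps)r^\alpha$. Together with $u\ge v$ and \eqref{eq:oscv}, this gives $\osc_{Q_r(z)}u\le(\frac12+C\eps)r^\alpha$. Decreasing $\eps_0$ if necessary, we obtain \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\rho_j\to0$, $u_j=u_{\eps_0,\rho_j}$ and $a_j=\cA(\cdot,\nabla u_j)$. Integrals below are taken over $\Omega_T$. Testing with $u_j$ gives $\nu\int|\nabla u_j|^p\le\eps_0\mu(K)R^\alpha$. Along a subsequence, $u_j$ therefore converges weakly$^*$ in $L^\infty(\Omega_T)$ to a function $u$, and
\[
\nabla u_j\rightharpoonup\nabla u\ \text{ in }L^p(\Omega_T)\,,\qquad a_j\rightharpoonup a\ \text{ in }L^{p'}(\Omega_T)\,,\qquad\int a_j\cdot\nabla u_j\to I
\]
for some $a$ and $I$. In the limit, $\partial_tu-\Div a=\eps_0\mu$. By \eqref{eq:uniform} and the Arzel\`a--Ascoli argument, we may also assume that $u_j\to u$ uniformly in $G_4$, and $u$ is $\alpha$-H\"older continuous there.

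We identify $a$ by Minty's argument. Testing the difference of two equations with $u_j-u_k$ gives
\[
\int(a_j-a_k)\cdot(\nabla u_j-\nabla u_k)\le2\eps_0\mu(K)\sup_{G_2}|u_j-u_k|\,.
\]
Letting $k\to\infty$ and then $j\to\infty$, we get $I\le\int a\cdot\nabla u$. Hence, for every $F\in L^p(\Omega_T;\R^n)$,
\[
0\le\lim_{j\to\infty}\int\big(a_j-\cA(z,F)\big)\cdot(\nabla u_j-F)\le\int\big(a-\cA(z,F)\big)\cdot(\nabla u-F)\,.
\]
Take $F=\nabla u-\delta F_0$ with arbitrary $F_0\in L^p(\Omega_T;\R^n)$, divide by $\delta$ and let $\delta\downarrow0$. It follows that $a=\cA(\cdot,\nabla u)$.

Thus $\partial_tu-\Div\cA(z,\nabla u)=\eps_0\mu\ne0$. So $u$ is a weak solution in $\Omega_T\setminus K\supset\Omega_T\setminus E$, but not in $\Omega_T$. Since $u$ is bounded, Lemma~\ref{lem:decay} with a large $\Lambda$ shows that $u$ is locally $\alpha$-H\"older continuous in $\Omega_T\setminus K$. This set and $G_4$ form an open cover of $\Omega_T$, which completes the proof.
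\end{proof}

\end{document}
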